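\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Three fortunate properties of pure $f$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05E45; Secondary: 05D05, 05D40, 13F55.\\\indent
{\em Key words and phrases.} Pure simplicial complex; Pure $f$-vector; Kruskal-Katona theorem; Cohen-Macaulay complex; Unimodality; Interval Property}

\begin{document}

\begin{abstract}
A complete list of the $f$-vectors of pure simplicial complexes would decide the existence of all Steiner systems, and is regarded as out of reach. We show that, away from its boundary, this set nonetheless has a simple description, with constants that do not depend on the dimension.

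We first characterize pure $f$-vectors up to a factor of 10 in each entry. Then we give a three-term inequality that is asymptotically necessary and, except near the $f$-vectors of Steiner systems, asymptotically sufficient for a large integer vector to be exactly a pure $f$-vector. Finally, we prove a sharp realization theorem for complexes with linearly many vertices. It implies that there are $e^{(1/2+o(1))n^2}$ pure $f$-vectors on at most $n$ vertices, and it determines how many vertices are needed to produce every pattern of peaks.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

The face numbers of simplicial complexes are described by the Kruskal-Katona theorem, and those of Cohen-Macaulay complexes by a theorem of R. Stanley (see \cite{St3}). No such description is known for the intermediate class of \emph{pure} complexes \cite{BMMNZ}. A. Pastine and F. Zanello \cite{PZ} showed that pure $f$-vectors can have any number of peaks, and that their set has gaps next to the $f$-vectors of Steiner triple systems. C.J. Colbourn, M.S. Keranen and D.L. Kreher \cite{CKK} then settled dimension 2 by means of design theory. To our knowledge, this is still the largest dimension for which a characterization has been published.

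In this paper we treat all dimensions at once. There are two classical lower bounds for an entry $f_j$ of a pure $f$-vector: a bound $A_j$ in terms of the previous entry, which comes from purity, and a bound $B_j$ in terms of the next entry, which comes from the Kruskal-Katona theorem. We prove three main results. 1) These two constraints characterize pure $f$-vectors up to a factor of 10 in each entry, with no further hypothesis (Theorem \ref{ten}). 2) For large vectors, the true constraint is the \emph{sum} of the two bounds. The inequality $f_j\ge (1-\epsilon)(A_j+B_j)$ is necessary, the inequality $f_j\ge 1.6(A_j+B_j)$ is sufficient, and $1.6$ may be replaced by $1+\epsilon$ unless the vector resembles that of a Steiner system (Theorem \ref{main}). 3) For slowly varying sequences, each of the two bounds is locally sharp, even when the number of vertices barely exceeds the dimension (Theorem \ref{few}). In 2) and 3) the prescribed integers are attained exactly, so these regions contain no gaps.

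We do not obtain a complete characterization: the vectors closest to the boundary remain undecided. Also, we use no designs. The nearly perfect packings of V. R\"odl \cite{Ro} require the dimension to be fixed, and we replace them by independently chosen random facets. The resulting errors are removed by a complex set aside in advance, in the spirit of the absorbing method \cite{RRS}.

A \emph{simplicial complex} $\Delta$ is a finite family of finite sets, called \emph{faces}, that is closed under taking subsets. It is \emph{pure of rank $d$} if all of its maximal faces, or \emph{facets}, have $d$ elements. We index by cardinality rather than by dimension: $f_j(\Delta)$ is the number of faces with $j$ elements, or \emph{$j$-faces}. A vector $f=(f_0=1,f_1,\dots,f_d)$ is \emph{pure} if it is the $f$-vector of a pure complex of rank $d$. We write $[n]=\{1,\dots,n\}$, and logarithms are natural.

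Given positive integers $f_j$, let $x_j\ge j$ be the real number with $f_j=\binom{x_j}{j}$, and put
$$a_j=f_j\Big/\binom dj,\qquad A_j=\frac{d-j+1}{j}f_{j-1}=\binom dj a_{j-1},\qquad B_j=\binom{x_{j+1}}{j},$$
with $B_d=0$. Thus $f_j\ge A_j$ means $a_j\ge a_{j-1}$, and $f_j\ge B_j$ means $x_j\ge x_{j+1}$. The \emph{$h$-vector} of $f$ is defined by the equivalent formulas
\begin{equation}\label{hf}
f_j=\sum_{k=0}^j\binom{d-k}{j-k}h_k,\qquad h_k=\sum_{j=0}^k(-1)^{k-j}\binom{d-j}{k-j}f_j.
\end{equation}

We collect the known facts that we need.

\begin{lemma}\label{known}
\begin{enumerate}
\item If $f$ is the $f$-vector of a complex, then taking the first $f_j$ sets of $j$ positive integers in colexicographic order, for each $j$, gives a complex. Moreover, $f_j\ge B_j$ for all $j$.
\item If $f$ is pure, then $f_j\ge A_j$ for all $j$.
\item Let $h_0=1,h_1,\dots,h_d$ be positive integers. Suppose that for each $k\ge2$ there is a positive integer $y$ with $h_{k-1}\ge\binom{y+k-2}{k-1}$ and $h_k\le\binom{y+k-1}{k}$. Then the vector $f$ given by (\ref{hf}) is pure.
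\item Let $\Phi:[0,1]^d\to\mathbb R^d$ be continuous. If, for each $j$, $\Phi_j(t)\le T_j$ whenever $t_j=0$ and $\Phi_j(t)\ge T_j$ whenever $t_j=1$, then $\Phi$ takes the value $(T_1,\dots,T_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Kruskal-Katona theorem together with its version due to L. Lov\'asz (see \cite{Ke}). Part (2) holds because each $(j-1)$-face lies in at least $d-j+1$ $j$-faces. In (3), $h$ satisfies Macaulay's growth condition, so it is the $h$-vector of a Cohen-Macaulay complex of rank $d$ (\cite{St1}, Theorem 6), and such complexes are pure. Part (4) is the Poincar\'e-Miranda theorem \cite{Ku}.
\end{proof}

\section{A characterization up to a constant factor}

We begin by showing that parts (1) and (2) of Lemma \ref{known} determine all possible orders of magnitude of a pure $f$-vector.

\begin{theorem}\label{ten}
Let $f=(1,f_1,\dots,f_d)$ be the $f$-vector of any simplicial complex, and suppose that $f_j\ge A_j$ for all $j$. Then there is a pure complex $\Delta$ of rank $d$ such that
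$$f_j/10\le f_j(\Delta)\le 5f_j\qquad\text{for all }j.$$
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the colexicographic complex with $f$-vector $f$. For $v\ge d$ and $1\le\tau\le d+1$, let $T$ consist of the $\tau$ largest elements of $[v+1]$, and let $\mathcal C(v,\tau)$ be the complex of those subsets of $[v+1]$ that have at most $d$ elements and do not contain $T$. It is a union of $\tau$ complete complexes of rank $d$ on $v$ vertices, and its $j$-faces form a colexicographic initial segment. Since $\mathcal C(v,d+1)=\mathcal C(v+1,1)$, these complexes form an infinite chain. The chain starts with a simplex, and each step at most doubles each face number.

Fix $i\ge1$. Since $f_i\ge\binom di$, there is a last member $\mathcal C=\mathcal C(v,\tau)$ of the chain with $N:=f_i(\mathcal C)\le f_i$. Then $N>f_i/2$, and all faces of $\mathcal C$ with at most $i$ elements lie in $\mathcal K$. We claim that some $m=\lceil a_i\rceil$ facets of $\mathcal C$, not necessarily distinct, contain at least $f_i/5$ $i$-faces.

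Choose a random facet by picking $u\in T$ and then a $d$-subset of $[v+1]\setminus\{u\}$, both uniformly. The probability $p_S$ that it contains an $i$-set $S\subseteq[v+1]$ is proportional to $X_S=|T\setminus S|$, and $\sum p_S=\binom di$. We have $\sum X_S=\tau\binom vi\ge N$, and
$$\sum X_S(X_S-1)=\tau(\tau-1)\binom{v-1}{i}\le\frac{(\sum X_S)^2}{\binom{v+1}{i}}\le\frac{(\sum X_S)^2}{N}.$$
Hence $\sum p_S^2\le 2\binom di^2/N$. Now choose $m$ facets independently, let $\mu_S$ of them contain $S$, and put $P=\sum\mu_S=m\binom di\ge f_i$. The expectation of $\sum\mu_S^2$ is at most $P+2P^2/N$. By the Cauchy-Schwarz inequality, for some choice the number of $S$ with $\mu_S>0$ is at least $(1/P+2/N)^{-1}\ge f_i/5$. This proves the claim. Call $\Delta_i$ the complex generated by these facets.

Set $i_1=1$, and let $i_{s+1}$ be the least index $i$ with $a_i\ge2a_{i_s}$, as long as there is one. Let $\Delta$ be the union of the $\Delta_{i_s}$. Given $j\ge1$, let $i$ be the last of the $i_s$ not exceeding $j$. By Lemma \ref{known}(2) applied to $\Delta_i$,
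$$f_j(\Delta)\ge\binom dj\frac{a_i}5\ge\frac{f_j}{10}.$$
On the other hand, the $j$-faces of the $\Delta_{i_s}$ with $i_s>j$ all lie in $\mathcal K$, so there are at most $f_j$ of them. The remaining $\Delta_{i_s}$ have at most $\sum 2a_{i_s}\le4a_j$ facets in total, and so at most $4f_j$ $j$-faces.
\end{proof}

\section{A Kruskal-Katona inequality for pure complexes}

Beyond constant factors, the two classical bounds interact. For a pure complex of rank $d$ and $0\le j<d$, consider the slack in Lemma \ref{known}(2),
$$S_j=(j+1)f_{j+1}-(d-j)f_j\ge0.$$
We show that these numbers obey their own Kruskal-Katona inequality. The argument is a weighted form of P. Keevash's proof \cite{Ke} of Lov\'asz's theorem.

\begin{theorem}\label{kk}
Let $\Delta$ be pure of rank $d$, let $1\le j<d$, and write $S_{j-1}=\binom{x}{j-1}(x-d)$ with $x\ge d$ real. Then
$$S_j\le\binom xj(x-d).$$
Equality holds for the complete complex of rank $d$ on $x$ vertices.
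\end{theorem}

\begin{proof}
For a face $\sigma$, let $d+\mathrm{ex}(\sigma)$ be the size of the union of the facets containing $\sigma$. Then $S_j=\sum_{|\sigma|=j}\mathrm{ex}(\sigma)$, and $\mathrm{ex}$ does not increase when $\sigma$ is enlarged. We must prove that $jS_j\le(x-j+1)S_{j-1}$. If $j=1$, then $x=f_1$, and this follows from $\mathrm{ex}(\{v\})\le\mathrm{ex}(\emptyset)$.

Let $j\ge2$ and argue by induction. For a vertex $v$, let $p_v$ and $q_v$ be the sums of $\mathrm{ex}$ over the $(j-1)$-faces and the $j$-faces containing $v$, respectively. They are the numbers $S_{j-2}$ and $S_{j-1}$ of the link of $v$, which is pure of rank $d-1$. We claim that $(j-1)q_v\le(x-j+1)p_v$.

Deleting $v$ from faces shows that $q_v\le S_{j-1}-p_v$. So if $p_v\ge\binom{x-1}{j-2}(x-d)$, then $q_v\le\binom{x-1}{j-1}(x-d)$, and the claim follows. Otherwise, $p_v=\binom{y}{j-2}(y-d+1)$ with $d-1\le y<x-1$, and induction gives $(j-1)q_v\le(y-j+2)p_v$. Summing the claim over $v$ proves the inequality. The last assertion is clear, since there $\mathrm{ex}(\sigma)=x-d$ for $|\sigma|<d$.
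\end{proof}

\begin{corollary}\label{nec}
If $f$ is pure and $1\le j<d$, then $A_j+B_j\le\left(1+\frac{2(d-j+1)}{x_{j+1}-j}\right)f_j$.
\end{corollary}

\begin{proof}
Put $y=x_{j+1}$, $Y=y-j$ and $D=d-j$. We may assume $f_j<A_j+B_j$. Then $S_{j-1}=j(f_j-A_j)<\binom{y}{j-1}(y-j+1)$, so the number $x$ of Theorem \ref{kk} is at most $y+D+1$. Therefore
$$YB_j-Df_j=S_j\le(x-j+1)(f_j-A_j)\le(Y+D+2)(f_j-A_j),$$
which gives $Y(A_j+B_j)\le(Y+2D+2)f_j$.
\end{proof}

\begin{example}
The $f$-vector $\left(1,\binom n2,\binom n2,\binom n3\right)$ satisfies the hypotheses of Theorem \ref{ten} for $n\ge3$, but it has $f_2=A_2=B_2$. Letting $n$ grow, Corollary \ref{nec} shows that the constants in that theorem cannot both be replaced by $1+o(1)$.
\end{example}

\section{The three-term criterion}

The aim of this section is a converse to Corollary \ref{nec}. Our size assumption only amounts to asking that $x_d$ be a large constant multiple of $d$.

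\begin{theorem}\label{main}
Let $0<\epsilon<1$, and let $f=(1,f_1,\dots,f_d)$ be any vector of positive integers with $f_d\ge(1000/\epsilon)^{2d}$.
\begin{enumerate}
\item If $f$ is pure, then $f_j\ge(1-\epsilon)(A_j+B_j)$ for $1\le j\le d$.
\item If $f_j\ge(1+\epsilon)(A_j+B_j)$ for $1\le j\le d$, and
\begin{equation}\label{corner}
\frac{A_{j+1}}{f_{j+1}}\cdot\frac{B_{j-1}}{f_{j-1}}\le\left(\frac\epsilon8\right)^2\qquad\text{for }1<j<d,
\end{equation}
then $f$ is pure.
\item If $f_j\ge\left(\frac e{e-1}+\epsilon\right)(A_j+B_j)$ for $1\le j\le d$, then $f$ is pure.
\end{enumerate}
\end{theorem}

Both fractions in (\ref{corner}) equal 1 for a Steiner system $S(j,d,n)$, and (\ref{corner}) only excludes vectors that are within a constant factor of this behavior. Notice that $A_{j+1}B_{j-1}\le f_j^2d/x_j$, and that $x_j\ge(600/\epsilon)^2d$ in (2). Hence (\ref{corner}) holds, for instance, whenever $f_j^2\le5000f_{j-1}f_{j+1}$. We do not know whether it can be dropped.

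We need three lemmas. Given weights $w(F)\ge0$ on the $d$-subsets of a finite set, select each $F$ independently with probability $1-e^{-w(F)}$, and let $\Delta_w$ be the complex generated by the selected sets. For any set $S$, put $w(S)=\sum_{F\supseteq S}w(F)$.

\begin{lemma}\label{var}
For $j\ge1$, the expectation of $f_j(\Delta_w)$ is $\sum_{|S|=j}(1-e^{-w(S)})$. Its variance is at most $\binom dj\sum_{|S|=j}w(S)e^{-w(S)}$, and hence at most $\binom dj$ times the expectation.
\end{lemma}

\begin{proof}
A set $S$ is a nonface with probability $e^{-w(S)}$. The covariance of this event with the one for $S'$ is
$$e^{-w(S)}\,e^{-(w(S')-w(S\cup S'))}\left(1-e^{-w(S\cup S')}\right)\le e^{-w(S)}w(S\cup S').$$
Now use $\sum_{|S'|=j}w(S\cup S')=\binom djw(S)$ and $we^{-w}\le1-e^{-w}$.
\end{proof}

Thus $f_j(\Delta_w)$ fluctuates by about $\sqrt{a_j}\binom dj$. Errors of this size can be absorbed by a Cohen-Macaulay complex.

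\begin{lemma}\label{cm}
Suppose $x_1\ge\dots\ge x_d\ge d$ and $a_1\le\dots\le a_d$. There are integers $q_j$, with $0\le q_j\le75^j\sqrt{a_j}\binom dj$, such that $(1,q_1+z_1,\dots,q_d+z_d)$ is pure for all integers $z_j$ with $|z_j|\le2^j\sqrt{a_j}\binom dj$.
\end{lemma}

\begin{proof}
For $1\le k\le d$, put $r_k=12\sqrt{dx_k}$. Since $\sqrt{a_k}\binom dk=\left(\binom{x_k}k\binom dk\right)^{1/2}$, we have
\begin{equation}\label{root}
e^{-k}\frac{(r_k/12)^k}{k!}\le\sqrt{a_k}\binom dk\le\frac{(r_k/12)^k}{k!}.
\end{equation}
Define
$$E_k=\left\lfloor3^k\sqrt{a_k}\binom dk\right\rfloor,\qquad y_k=\left\lceil(1+2^{-k})r_k\right\rceil+d-k,\qquad h_k=\binom{y_k+k-1}k+E_k,$$
and let $q$ correspond to $(1,h_1,\dots,h_d)$ under (\ref{hf}). We have $r_k\le y_k\le2r_k-k$ and $E_k\le(r_k/4)^k/k!$. So (\ref{root}) gives $h_k\le(9r_k/4)^k/k!\le74^k\sqrt{a_k}\binom dk$. The bound on $q_j$ now follows from the identity $\binom dk\binom{d-k}{j-k}=\binom dj\binom jk$ and the binomial theorem.

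In the same way, adding $z$ to $q$ changes $h_k$ by an integer of absolute value at most $E_k$. The new $k$-th entry thus exceeds $\binom{y_k+k-1}k$ by an amount between 0 and $2E_k$. For $k\ge2$ we have $y_{k-1}-y_k\ge2^{-k}r_k$, whence
$$\binom{y_{k-1}+k-1}k-\binom{y_k+k-1}k\ge2^{-k}r_k\binom{y_k+k-1}{k-1}\ge\frac{(r_k/2)^k}{k!}\ge2E_k.$$
Therefore Lemma \ref{known}(3) applies, with $y=y_{k-1}$.
\end{proof}

\begin{lemma}\label{key}
Let $0<\eta<1/2$ and $f_d\ge(125/\eta)^{2d}$. Given $\lambda_1,\dots,\lambda_d>0$, put $\beta_j=1/(1-e^{-\lambda_j})$ and $\alpha_j=\lambda_j\beta_j$, with $\alpha_0=\beta_{d+1}=1$. If
\begin{equation}\label{three}
\alpha_{j-1}A_j+\beta_{j+1}B_j\le(1-2\eta)f_j\qquad\text{for }1\le j\le d,
\end{equation}
then $f$ is pure.
\end{lemma}

\begin{proof}
All $\alpha_j$ and $\beta_j$ are at least 1. So (\ref{three}) shows that the $x_j$ decrease, and that $\alpha_{j-1}a_{j-1}\le a_j\le\alpha_ja_j$. Put $K=(75/\eta)^2$. From $f_d\le(ex_d/d)^d$ we get $x_j\ge Kd$, and so $a_j\ge K^j$. Hence the integers of Lemma \ref{cm} satisfy $q_j\le\eta f_j$. We will find weights for which $f_j(\Delta_w)$ has expectation exactly $T_j=f_j-q_j$, for every $j$.

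Let $v_j$ be the least positive integer with $\binom{v_j}j\ge\beta_jf_j$. Since $v_j\ge x_j\ge Kd$, minimality gives $\binom{v_j}j\le\frac K{K-1}\beta_jf_j$. Therefore, for $j<d$,
\begin{equation}\label{room}
\binom{v_{j+1}}j=\binom{v_{j+1}}{j+1}\frac{j+1}{v_{j+1}-j}\le\frac K{K-1}\beta_{j+1}B_j\le f_j.
\end{equation}
In particular, $v_1\ge\dots\ge v_d$. For $t\in[0,1]^d$, set $M_0=0$ and $M_j=(1-t_j)M_{j-1}+t_j\alpha_ja_j$, so that $M_{j-1}\le M_j\le\alpha_ja_j$. Spread the weight $M_i-M_{i-1}$ uniformly over the $d$-subsets of $[v_i]$, and let $w$ be the sum of these $d$ weightings. For a $j$-set $S$,
$$w(S)=\binom dj\sum_{i:\,S\subseteq[v_i]}\frac{M_i-M_{i-1}}{\binom{v_i}j}.$$
Let $w'(S)$ be the part of this sum with $i\le j$. Then $\sum_Sw'(S)=\binom djM_j$. Finally, let $\Phi_j(t)$ be the expectation of $f_j(\Delta_w)$, a continuous function of $t$.

Suppose $t_j=0$, so that $\binom djM_j\le\alpha_{j-1}A_j$. We have $w(S)=w'(S)$ unless $j<d$ and $S\subseteq[v_{j+1}]$. By (\ref{room}) and (\ref{three}),
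$$\Phi_j(t)\le\alpha_{j-1}A_j+\frac K{K-1}\beta_{j+1}B_j\le(1-\eta)f_j\le T_j.$$

Suppose $t_j=1$, so that $\binom djM_j=\alpha_jf_j$. Then $w'(S)\le\alpha_jf_j/\binom{v_j}j\le\lambda_j$. By concavity, $1-e^{-w(S)}\ge1-e^{-w'(S)}\ge w'(S)/\alpha_j$. Summing over $S$ gives $\Phi_j(t)\ge f_j\ge T_j$.

By Lemma \ref{known}(4), $\Phi(t)=T$ for some $t$. By Lemma \ref{var} and Chebyshev's inequality, $z_j=T_j-f_j(\Delta_w)$ exceeds $2^j\sqrt{a_j}\binom dj$ in absolute value with probability at most $4^{-j}$. Hence, for some outcome, this happens for no $j$. The disjoint union of that outcome with the complex given by Lemma \ref{cm} is pure, and it has $(T_j-z_j)+(q_j+z_j)=f_j$ $j$-faces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $d\ge2$. If $f$ is pure, then $x_j\ge x_d\ge(600/\epsilon)^2d$, so (1) follows from Corollary \ref{nec} and Lemma \ref{known}(2). For the other parts we apply Lemma \ref{key} with $\eta=\epsilon/8$. Taking all $\lambda_j=1$ gives $\alpha_j=\beta_j=e/(e-1)$, and proves (3).

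For (2), notice that $\alpha_j\le1+\lambda_j$ and $\beta_j\le1+1/\lambda_j$. Take $\lambda_1=\eta$, $\lambda_d=1/\eta$, and
$$\lambda_j=\left(\frac{B_{j-1}}{f_{j-1}}\Big/\frac{A_{j+1}}{f_{j+1}}\right)^{1/2}\qquad\text{for }1<j<d.$$
By (\ref{corner}), both $(\alpha_{j-1}-1)A_j$ and $(\beta_{j+1}-1)B_j$ are at most $\eta f_j$, for all $j$. Since $A_j+B_j\le(1-4\eta)f_j$, we obtain (\ref{three}).
\end{proof}

If we give up sharp constants, the criterion takes a particularly simple form.

\begin{corollary}
Every pure $f$-vector satisfies the inequalities
$$f_1\ge Cd,\qquad C\,\frac{d-j}{j+1}\le\frac{f_{j+1}}{f_j}\le\frac{f_j^{1/j}}C\quad(1\le j<d)$$
with $C=1$. Every vector of positive integers that satisfies them with $C=10^5$ is pure.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{known}, since $\binom xj^{1/j}$ decreases with $j$. For the second, we have $A_j\le f_j/C$ and $f_j\ge C^j$. Thus $x_{j+1}\ge2j$, and
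$$B_j=f_{j+1}\frac{j+1}{x_{j+1}-j}\le2ef_{j+1}^{j/(j+1)}\le2eC^{-1/2}f_j.$$
Now apply Lemma \ref{key} with $\eta=2/5$ and all $\lambda_j=1$.
\end{proof}

\section{Complexes with few vertices}

In this last section, $x_j/d$ may be as close to 1 as we like. Then the random facets meant to adjust one entry disturb many of its neighbors, and the argument of Lemma \ref{key} no longer applies. However, for slowly varying sequences the two classical bounds turn out to be sufficient separately. We prescribe a segment of the $f$-vector, which may omit just the first and last $\epsilon d$ entries.

\begin{theorem}\label{few}
For each $0<\epsilon<1/2$ there is $\delta>0$ such that the following holds for all large $d$. Let $J\subseteq[\epsilon d,(1-\epsilon)d]$ be an interval of at least two integers, and let $f_j$, $j\in J$, be positive integers such that:
\begin{enumerate}
\item[(i)] $(1+\epsilon)d\le x_j\le d/\epsilon$ for $j\in J$;
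\item[(ii)] $f_{j+1}\ge(1+\epsilon)A_{j+1}$ and $f_j\ge(1+\epsilon)B_j$ whenever $j,j+1\in J$;
\item[(iii)] $e^{-\delta}\le f_j^2/(f_{j-1}f_{j+1})\le e^\delta$ whenever $j\pm1\in J$.
\end{enumerate}
Then there is a pure complex $\Delta$ of rank $d$, with at most $\max_jx_j+\epsilon d$ vertices, such that $f_j(\Delta)=f_j$ for all $j\in J$.
\end{theorem}

Clearly, at least $\max_jx_j$ vertices are necessary. The idea of the proof is that a suitable \emph{signed} combination of random complexes changes essentially one entry only. We identify a vector $(u_j)$ with the polynomial $\sum u_jt^j$.

\begin{lemma}\label{core}
Let $0<\gamma<1$ and $Q\ge1$. There are integers $c_1,\dots,c_m$ such that the following holds for large $d$. Let $i,D,v$ be integers with $D\le d$ and $\min(i,D-i,v-D)\ge\gamma d$. Put
$$M=\frac{\binom vi}{\binom Di},\qquad\lambda_j=\frac{\binom{v-j}{D-j}}{\binom{v-i}{D-i}},\qquad
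\omega_j=\begin{cases}Q^{j-i}&\text{if }j\le i,\\ \binom Dj/\binom Di&\text{if }j\ge i.\end{cases}$$
Then there are pure complexes $\Gamma_1,\dots,\Gamma_m$ of rank $D$, with vertices in $[v]$, such that for $0\le j\le D$,
\begin{equation}\label{profile}
f_j(\Gamma_s)=\binom vj\left(1-2^{-s\lambda_j}\right)+O\left(\binom Dj\sqrt{dM}\,2^{-\lambda_j/2}\right)=O\left(M\binom Dj\right).
\end{equation}
Moreover, $u=\sum_sc_sf(\Gamma_s)/\binom vi$ satisfies
\begin{equation}\label{spike}
|u_i-1|\le d^{-2},\qquad|u_j|\le\left(10^{-|j-i|}+d^{-2}\right)\omega_j\quad(j\ne i).
\end{equation}
The implied constants depend only on $\gamma$ and $Q$.
\end{lemma}

\begin{proof}
We have $\lambda_i=1$, $\lambda_{j-1}/\lambda_j\ge1+\gamma$, $\binom vj\lambda_j=M\binom Dj$, and $M\ge(1+\gamma)^{\gamma d}$. Let $\varphi(\lambda)=4\cdot2^{-\lambda}(1-2^{-\lambda})$. This function increases up to $\varphi(1)=1$ and then decreases, and it is at most $\min(3\lambda,4\cdot2^{-\lambda})$. Hence $\varphi(\lambda_j)\le\nu^{|j-i|}$ for some $\nu=\nu(\gamma)<1$. For a positive integer $p$, it follows that
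$$\frac{\binom vj}{\binom vi}\varphi(\lambda_j)^p\le\begin{cases}(\nu^p/\gamma)^{i-j}&\text{if }j<i,\\ 3\nu^{(p-1)(j-i)}\omega_j&\text{if }j>i.\end{cases}$$
Fix $p$ so large that both bounds are at most $10^{-|j-i|}\omega_j$. Since $\varphi(0)=0$, we can write $\varphi(\lambda)^p=\sum_{s=1}^mc_s(1-2^{-s\lambda})$, with $m=2p$ and integer coefficients $c_s$.

Give each $D$-subset of $[v]$ the weight $s\log2/\binom{v-i}{D-i}$. By Lemma \ref{var}, the number of $j$-faces has expectation $\binom vj(1-2^{-s\lambda_j})$ and variance at most $sM\binom Dj^22^{-\lambda_j}$. By Chebyshev's inequality, some outcome $\Gamma_s$ satisfies (\ref{profile}) for all $j\ge1$. The case $j=D$ shows that some facet is selected, and then the case $j=0$ is trivial.

The error terms in (\ref{profile}) contribute $O\left(\sqrt{d/M}\,2^{-\lambda_j/2}\binom Dj/\binom Di\right)$ to $u_j$. This is $O(\sqrt{d/M}\,\omega_j)$, because for $j<i$ we have $\binom Dj/\binom Di\le\gamma^{j-i}$ and $\lambda_j\ge(1+\gamma)^{i-j}$. Since $M$ is exponentially large, (\ref{spike}) follows.
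\end{proof}

Next we need a substitute for Lemma \ref{cm}. We correct an error at successively finer scales, until it vanishes.

\begin{lemma}\label{absorb}
Fix $\epsilon$ and $0<\zeta<1$, assume (i) and (ii), let $d$ be large, and put $n=\lceil\max_jx_j\rceil$. There is a pure complex $\Lambda$ of rank $d$, with vertices in a disjoint union $[n]\cup U$ where $|U|=o(d)$, such that $f_j(\Lambda)\le f_j/d$ for $j\in J$ and the following holds. For all integers $z_j$ with $|z_j|\le2^{-\zeta d}f_j$, we can add and remove faces that meet $U$ so as to obtain a pure complex $\Lambda'$ of rank $d$, with vertices in $[n]\cup U$, having $f_j(\Lambda')=f_j(\Lambda)+z_j$ for $j\in J$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ small in terms of $\epsilon$ and $\zeta$, and put $k=\lceil\gamma d\rceil$. Then choose $0<\gamma'<\gamma$ with $\binom{2d}{\lfloor\gamma'd\rfloor}\le2^{k/2}$. Coordinates outside $J$ are ignored throughout.

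\emph{Scales.} A scale consists of an integer $b$ and a vector $W$. We use, in this order,
\begin{align*}
b&=10,& W_j&=\max\left(2^{-l}f_j,\tbinom{d+k-b}{j-b}\right)&&(l=\lfloor\zeta d\rfloor,\dots,\lceil d/\epsilon\rceil);\\
b&=11,\dots,d,& W_j&=\max\left(1,\tbinom{d+k-b}{j-b}\right).
\end{align*}
At the first scale $|z_j|\le W_j$, and at the last one $W_j=1$. From one scale to the next, each $W_j$ drops by a factor of at most $2d$.

\emph{Moves.} To each scale and each $i\in J$ we attach an integer vector $g$, called a move, and a number $H\le W_i$.

Suppose first that $i-b\ge\gamma'd$. Let $v\ge d+k-b$ be the largest integer with $H:=\binom v{i-b}\le W_i$. Then $W_i\le(1+1/\epsilon)H$. Apply Lemma \ref{core} to the triple $(i-b,d-b,v)$, with the constants $\gamma'$ and $Q=\max(\epsilon^{-2},2e/\gamma')$, and let $g=t^b\sum c_sf(\Gamma_s)$. We check that $W_j/W_i\ge\omega_{j-b}$ for $j\ge b$. For $j>i$, this holds because $W_j/\binom{d-b}{j-b}$ is nondecreasing, by (ii). For $j<i$, it follows from $f_{j+1}/f_j\le\epsilon^{-2}$ and from the inequality $\binom Np/\binom Nq\ge(eN/q)^{p-q}$ for $0\le p<q\le N$, a consequence of log-concavity. Thus, in the norm $\|z\|=\sum_{j\in J}|z_j|/W_j$, (\ref{spike}) gives
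\begin{equation}\label{move}
\|g-Ht^i\|\le H/(2W_i).
\end{equation}

If instead $i-b<\gamma'd$, then $W_i\le2^{k/2}$, and we take the \emph{unit move} $g=t^i$, with $H=1$. This too is a shifted combination of $f$-vectors. Indeed, put $D=d-i+1$ and $v=D+k$. We claim that, for $0\le r\le D$, $(1+t)^r$ is a sum of $O(1)$ terms $\pm f(\Gamma)$, with $\Gamma$ pure of rank $D$ on $[v]$. We use induction on $p=\lceil(v-r)/k\rceil=O(1)$. Choose $p$ $k$-subsets of $[v]$ whose union has size $v-r$, and let their complements generate $\Gamma$. By inclusion-exclusion, $f(\Gamma)$ is $\pm(1+t)^r$ plus $2^p-2$ terms $\pm(1+t)^{r'}$ with $k\le v-r'\le(p-1)k$, and the claim follows. Now write $t^i=t^{i-1}((1+t)-1)$.

\emph{Expressing $z$ by moves.} At a given scale, as long as $|z_i|\ge H$ for some $i$, subtract $\mathrm{sign}(z_i)\,g$ from $z$. By (\ref{move}), this lowers $\|z\|$ by at least $H/(2W_i)$. We stop with $|z_i|<W_i$ for all $i$, and pass to the next scale. Thus each scale starts with $\|z\|\le2d^2$, and after the last one $z=0$. At each scale, a move of the first kind is used $O(d^2)$ times, and a unit move $O(d^22^{k/2})$ times.

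We have obtained a list, independent of $z$, of $O(d^2)$ terms $t^bf(\Gamma)$. Here $b\ge10$ now denotes the shift of the term, and $\Gamma$ is pure of rank $d-b$ on a set of $v$ vertices. Every admissible $z$ is an integer combination of these terms, with coefficients at most $N$ in absolute value, where $N=d^32^{k/2}$ for terms coming from unit moves and $N=d^3$ for the others.

Call a term \emph{small} if $v=d+k-b$. Every other term has $b=10$ and $\binom v{i-10}\le2^{1-\zeta d}f_i$ for some $i\in J$. This forces $v=O(d)$, and hence $\binom vi=O(2^{-\zeta d})\binom{x_i}i$. So $v<x_i$, and since $\binom vi/\binom{x_i}i\ge((v-i)/(x_i-i))^i$, we get $v\le x_i-cd$, with $c>0$ depending only on $\epsilon$ and $\zeta$. As $\gamma$ is small, $v+b+k\le n$ for all terms.

\emph{The complex.} Let $U$ consist of a vertex $o$ and $\lceil d^{0.9}\rceil$ other vertices, and give each term its own triple $\tau\subseteq U\setminus\{o\}$. For each term, place $\Gamma$ on $v$ vertices of $[n]$, and fix $b-3+k$ further vertices of $[n]$. Choose $2N$ distinct $b$-sets $\mu$, each made of $\tau$ and $b-3$ of those further vertices. There are enough such sets, since $b\ge10$, and $b\ge k+3$ for unit moves. For each $\mu$, we permanently include the facets
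$$(\mu\setminus\{y\})\cup\{o\}\cup F\qquad(y\in\mu,\ F\text{ a facet of }\Gamma).$$
To \emph{switch on} $\mu$ means to include the facets $\mu\cup F$ as well. No other facet of the construction contains $\mu$. So switching on $\mu$ adds precisely the faces $\mu\cup G$ with $G\in\Gamma$, which meet $U$ and are counted by $t^bf(\Gamma)$. Let $\Lambda$ have $N$ of the sets $\mu$ switched on for each term. Then each required $\Lambda'$ is obtained by changing switches.

It remains to bound $f_j(\Lambda)$. All the facets belonging to a small term lie in a set of $d+2k+1$ vertices, so by (i) they contribute an exponentially small fraction of $f_j$. The other terms have $O(d^5)$ sets $\mu$ in total. For $j\le i$, each of these contributes at most $\binom{v+11}j$, which is an exponentially small fraction of $\binom{x_i}j\le f_j$. For $j\ge i$, it contributes $O(2^{-\zeta d})f_j$, because by (\ref{profile}) it accounts for $O(2^{-\zeta d}a_i)$ facets, and $a_i\le a_j$. Thus $f_j(\Lambda)\le f_j/d$.
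\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Here $c$ denotes various positive constants. These and the implied constants depend only on $\epsilon$. We will choose a large integer $R$, and $o(1)$ refers to $\delta\to0$ and $d\to\infty$, with $R$ fixed.

By (i) and (ii), the ratios $\sigma_j=f_j/f_{j-1}$ lie in $[\epsilon,\epsilon^{-2}]$, and so $|x_j-x_{j-1}|=O(1)$. Continue $f$ as a real geometric progression on both sides of $J$, and let $J^+$ be $J$ enlarged by $R$ steps on each side. For large $d$, the hypotheses hold on $J^+$ with $\epsilon/2$ in place of $\epsilon$.

The derivative of $\log\binom xj$ with respect to $x$ lies between $j/x$ and $j/(x-j)$. Hence (ii) gives $x_j-x_{j+1}\ge c$, and therefore $\binom{x_i}j\le e^{-c(i-j)}f_j$ for $j<i$ in $J^+$. Put $v_i=\lfloor x_i-\gamma d\rfloor$, with $\gamma$ small in terms of $\epsilon$. Replacing $x_i$ by $v_i$ multiplies $\binom{x_i}j/\binom{x_i}i$ by at most $((x_i-i)/(v_i-i))^{i-j}$. Using also the first half of (ii), we obtain
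\begin{equation}\label{decay}
\frac{\binom{v_i}j}{\binom{v_i}i}\le e^{-c(i-j)}\frac{f_j}{f_i}\quad(j\le i),\qquad\frac{\binom dj}{\binom di}\le e^{-c(j-i)}\frac{f_j}{f_i}\quad(j\ge i).
\end{equation}

For $i\in J^+$, apply Lemma \ref{core} to $(i,d,v_i)$, with the constants $\gamma$ and $Q=\epsilon^{-2}$, and call the resulting complexes $\Gamma_{i,s}$. Put
$$N_i=f_i\Big/\binom{v_i}i\ge e^{cd},\qquad\kappa_{i,s}(j)=N_if_j(\Gamma_{i,s})/f_j.$$
By (\ref{profile}) and (\ref{decay}), $\kappa_{i,s}(j)=O(e^{-c|i-j|})$. By (\ref{profile}) and (iii), for $|k|\le R$ and $i+k\in J$,
$$\kappa_{i,s}(i+k)=\theta_i^k\left(1-2^{-s\rho_i^{-k}}\right)+o(1),\qquad\text{where }\theta_i=\frac{v_i-i}{i\sigma_i},\quad\rho_i=\frac{v_i-i}{d-i}.$$
Let $Z_i$ be the sum of the main terms $\theta_i^k(1-2^{-s\rho_i^{-k}})$ over all $s$ and all $|k|\le R$. By (ii), $\theta_i\ge1+c$ and $\theta_i/\rho_i\le1-c$, so $1/2\le Z_i=O(1)$, independently of $R$. When $i$ moves by at most $R$, the bounded numbers $\theta_i$ and $\rho_i$ change by $o(1)$, and so does $Z_i$. Consequently,
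\begin{equation}\label{first}
\sum_{i\in J^+}\sum_s\frac{\kappa_{i,s}(j)}{Z_i}=1+O(e^{-cR})+o(1)\qquad(j\in J).
\end{equation}

Let $\Lambda$ be given by Lemma \ref{absorb}, for a value of $\zeta$ to be specified. By (\ref{spike}), the $J\times J$ matrix with $(j,i)$ entry $\sum_sc_s\kappa_{i,s}(j)$ differs from the identity by a matrix whose absolute row sums are at most $1/2$. In view of (\ref{first}), there are then real numbers $y_i=O(e^{-cR})+o(1)$, with $y_i=0$ outside $J$, such that
$$f_j(\Lambda)+\sum_{i\in J^+}\sum_s\left(\frac1{Z_i}+c_sy_i\right)N_if_j(\Gamma_{i,s})=f_j\qquad(j\in J).$$
Choose $R$ large, then $\delta$ small and $d$ large, so that all the coefficients $1/Z_i+c_sy_i$ are positive. Take $\lfloor(1/Z_i+c_sy_i)N_i\rfloor$ copies of $\Gamma_{i,s}$. The rounding loses at most $e^{-cd}f_j$ $j$-faces.

Put $n'=\lfloor\max_{j\in J}x_j+\epsilon d/2\rfloor$, and embed the copies in $[n']$ by independent, uniformly random injections. The expected number of coincidences between $j$-faces of different copies, or of a copy and $\Lambda$, is at most $f_j^2/\binom{n'}j\le e^{-cd}f_j$. By Markov's inequality, for some outcome the union of $\Lambda$ and all the copies has $f_j-z_j$ $j$-faces, with $0\le z_j\le e^{-cd}f_j$ for all $j\in J$. This last constant $c$ does not depend on $\zeta$, so we may assume that $z_j\le2^{-\zeta d}f_j$. The copies avoid $U$, and therefore replacing $\Lambda$ by $\Lambda'$ yields exactly $f_j$ $j$-faces. The resulting pure complex has at most $n'+o(d)$ vertices.
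\end{proof}

We close with two applications. The first says that, on the logarithmic scale, there are as many pure $f$-vectors as arbitrary ones.

\begin{corollary}
The number of $f$-vectors of pure complexes with at most $n$ vertices is $e^{(1/2+o(1))n^2}$.
\end{corollary}

\begin{proof}
Let $\mathsf H(u)=-u\log u-(1-u)\log(1-u)$, so that $\int_0^1\mathsf H=1/2$. By Stirling's formula, the number of all $f$-vectors is at most $\prod_j(\binom nj+1)=e^{(1/2+o(1))n^2}$.

Conversely, fix a small $\eta>0$. Let $d=\lfloor n/(1+2\eta)\rfloor$, let $J$ be the set of integers in $[\eta d,(1-\eta)d]$, and put $F_j=(1+\eta)^j\binom dj$. Consider any integers $f_j\in[F_j,e^{\delta/4}F_j]$. The numbers $(x_j-l)/(d-l)$, $0\le l<j$, increase with $l$ and have geometric mean $1+\eta+o(1)$. Hence $(1+\eta^2/2)d\le x_j\le(1+\eta+o(1))d$. The lower bound implies that the last of these numbers exceeds their geometric mean by a factor bounded away from 1, in terms of $\eta$ only. Thus (i), (ii) and (iii) hold for some $\epsilon=\epsilon(\eta)<\eta/2$, provided $\delta$ is small and $d$ is large. By Theorem \ref{few}, every such choice is realized on at most $n$ vertices. The number of choices is at least $\exp\left(\left(\int_\eta^{1-\eta}\mathsf H-o(1)\right)d^2\right)$, and we let $\eta\to0$.
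\end{proof}

The first half of a pure $f$-vector is nondecreasing. Pastine and Zanello \cite{PZ} placed peaks at will in the second half, and J. Cutler and L. Pebody \cite{CP} showed that its entries can occur in any order, even for independence complexes of well-covered graphs. We can now determine how many vertices this behavior requires of a pure complex. Let $\xi=3.196\dots$ be the solution of
$$\xi\log\xi-\left(\xi-\tfrac12\right)\log\left(\xi-\tfrac12\right)=\tfrac32\log2,$$
so that $\binom{\xi d}{\lceil d/2\rceil}=4^{(1+o(1))d}$.

\begin{corollary}
Let $0<\eta<1/4$, and let $d$ be large. Every ordering of the entries $f_j$ with $(1/2+\eta)d\le j\le(1-\eta)d$, ties allowed, occurs for a pure complex of rank $d$ with at most $(\xi+\eta)d$ vertices. No constant smaller than $\xi$ has this property for all $\eta$.
\end{corollary}

\begin{proof}
Choose integers $f_j\in[4^d,4^d+d]$ in the required order. Since $\binom{2j}j\le4^{(1-\eta)d}$, we have $x_j\ge(2+c)j$ for some $c=c(\eta)>0$. In particular, $\binom{x_j}{\lceil d/2\rceil}\le f_j$, so $x_j\le(\xi+o(1))d$. Both $(d-j+1)/j$ and $j/(x_j-j+1)$ are less than 1 and bounded away from it. Hence Theorem \ref{few} applies, with some $\epsilon<\eta/2$.

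Conversely, let $p$ and $q$ be the first and last indices in our range, and suppose that a complex on $n$ vertices has $f_p>f_q>f_{q-1}$. From $f_q>B_{q-1}$ we get $x_q>2q-1$. Thus $\binom np\ge f_p>\binom{2q-1}q=4^{(1-\eta-o(1))d}$. The resulting lower bound on $n/d$ tends to $\xi$ as $\eta\to0$.
\end{proof}

\end{document}
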